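\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\pinf}{\partial_\infty}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
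\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Asymptotic $H$-Plateau problem in symmetric spaces]{Asymptotic Plateau problem for prescribed mean curvature hypersurfaces in symmetric spaces of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the asymptotic Plateau problem for hypersurfaces in symmetric Cartan-Hadamard manifolds of any rank. In higher rank neither a negative curvature bound nor convexity at infinity is available. We prove that a separating set $L$ at infinity bounds hypersurfaces of every small prescribed mean curvature if and only if it is a union of closed Weyl chambers. For such a set, the constant mean curvatures that occur form an open interval, which we compute from the root system. For any other set at most one constant occurs. We also show that the minimal graph equation has a unique bounded solution for each continuous function on the Furstenberg boundary.
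\end{abstract}
\maketitle

\section{Introduction}
This paper concerns hypersurfaces of prescribed mean curvature and prescribed asymptotic boundary in symmetric spaces. Let $N$ be an $n$-dimensional Cartan-Hadamard manifold, compactified by the sphere at infinity $\pinf N$ with the cone topology. As in \cite{CHR}, the \emph{boundary data} are a nonempty closed set $L\subset\pinf N$ and disjoint relatively open sets $U,U'$ with
\[
U\cup U'=\pinf N\setminus L,\qquad \bd U=\bd U'=L,
\]
where $\bd$ is the boundary relative to $\pinf N$. Let $H\colon N\to\R$ be continuous. The \emph{asymptotic $H$-Plateau problem} asks for a hypersurface $M$ that divides $N$ into open sets $Q$ and $Q'$, has mean curvature $H$ towards $Q'$, and satisfies
\begin{equation}\label{asy}
\pinf Q\subset U\cup L,\qquad \pinf Q'\subset U'\cup L.
\end{equation}
Mean curvature is the sum of the principal curvatures. Condition \eqref{asy} implies $\pinf M=L$, because a truncated cone around a point of $L$ is connected and meets both $Q$ and $Q'$. The solutions we construct are minimizers. Our nonexistence results hold in a wider class (Definition~\ref{weak}), which also contains all properly embedded $C^2$ solutions.

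In hyperbolic space the problem was solved by Anderson \cite{An} for $H=0$, and by Tonegawa \cite{To} and Alencar and Rosenberg \cite{AR} for constant $H$. Bangert and Lang \cite{BL} and Lang \cite{La1,La2} treated area minimizers in pinched negative curvature and in Gromov hyperbolic manifolds. Symmetric spaces of rank one were considered in \cite{CR}. Our starting point is the theorem of Casteras, Holopainen, and Ripoll \cite{CHR}. It gives a solution if the sectional curvatures are at most $-k^2<0$, if $\sup|H|<(n-1)k$, and if $N$ satisfies the strict convexity condition of \cite{RT}. The two assumptions on $N$ both fail in symmetric spaces of higher rank. It is suggested in \cite{CHR} that mean convexity might take the place of convexity.

Much less is known in the presence of flats. Gromov \cite[Section 8.3]{Gr} asked about the asymptotic behaviour of minimal varieties in nonpositive curvature, and in symmetric spaces in particular. Kleiner and Lang \cite{KL} solved an asymptotic Plateau problem for currents whose dimension equals the rank. Among non-flat symmetric spaces, this includes hypersurfaces only in $\Hy^2\times\R^l$. Kloeckner and Mazzeo \cite{KM} proposed the problem in symmetric spaces of arbitrary rank and studied $\Hy^2\times\R$ as a first step. They found that almost no curve in its sphere at infinity bounds a minimal surface. See \cite{Co} for the product compactification of that space.

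From now on $N$ is a symmetric Cartan-Hadamard manifold other than $\R^n$. A Euclidean factor is allowed. Let $\Sigma^+$ be the positive restricted roots, with multiplicities $m_\gamma$, and let $\Pi$ be the simple roots. We view roots as vectors tangent to a maximal flat and measure them in the Riemannian metric. Put
\begin{equation}\label{kappa}
\varrho=\sum_{\gamma\in\Sigma^+}m_\gamma\gamma,\qquad
\kappa_\alpha=\frac{\langle\varrho,\alpha\rangle}{|\alpha|}=(m_\alpha+2m_{2\alpha})|\alpha|,\quad\alpha\in\Pi .
\end{equation}
The sphere $\pinf N$ is covered by closed Weyl chambers, and the set of chambers is the Furstenberg boundary $\cF$. Suppose that $L$ is a union of closed chambers. Let $\Theta_L$ be the set of those $\alpha\in\Pi$ for which every chamber adjacent across the wall $\alpha$ to a chamber in $L$ is again in $L$. Then $\Theta_L\ne\Pi$, and we define
\[
\kappa(L)=\min\{\kappa_\alpha\colon\alpha\in\Pi\setminus\Theta_L\}>0.
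\]
Such boundary data are abundant. They correspond exactly to the open sets $\cU\subset\cF$, other than $\emptyset$ and $\cF$, that equal the interior of their closure.

We prove the following two theorems.

\begin{theorem}\label{main1}
Suppose that $L$ is a union of closed Weyl chambers and that $\sup|H|<\kappa(L)$. Then the asymptotic $H$-Plateau problem has a solution $M=\partial Q$ such that $Q$ minimizes $\Per(Q)+\int_QH\,dm$ under compactly supported changes. If $H$ is smooth, then $M$ is smooth outside a closed set of Hausdorff dimension at most $n-8$.
\end{theorem}

\begin{theorem}\label{main2}
Let $(L,U,U')$ be any boundary data.
\begin{enumerate}
\item[(a)] If $L$ is a union of closed Weyl chambers and $|H|\ge\kappa(L)$ everywhere, there is no solution.
\item[(b)] If $L$ is not a union of closed Weyl chambers, there is a solution for at most one constant $H$. If there is one for $H=0$, then $L$ contains a nonempty open piece of the orbit in $\pinf N$ of the direction $\varrho$.
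\end{enumerate}
\end{theorem}

Thus the set of constants $H$ for which the problem is solvable is either the interval $]-\kappa(L),\kappa(L)[$ or has at most one element. In particular, the conclusion of \cite{CHR}, solvability for all small $H$, holds precisely for unions of closed chambers. Suppose now that $L$ meets the orbit of $\varrho$ in a nowhere dense subset of that orbit. Then the data bound a minimal hypersurface if and only if $L$ is a union of closed chambers, and in that case they bound an area minimizing one.

In rank one the chambers are points, and $\kappa(L)$ is the volume entropy $|\varrho|$. For complex hyperbolic space with curvatures in $[-4,-1]$ this gives the sharp bound $n$, in place of the bound $n-1$ from \cite{CHR}. In higher rank the threshold can be far below the entropy. If $\mathrm{SL}(d,\R)/\mathrm{SO}(d)$ is scaled to have least curvature $-1$, then $\kappa(L)=1$, whereas $|\varrho|=\sqrt{d(d^2-1)/6}$. For $\Hy^p\times\Hy^q$ we have $\kappa(L)=\min(p,q)-1$ unless the data come from one factor.

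In $\Hy^2\times\R$ our chambers are the meridians from pole to pole, and the orbit of $\varrho$ is the equator. The slice $\Hy^2\times\{0\}$ shows that the exceptional case in (b) does occur. We do not classify the exceptional sets, and we do not treat higher codimension.

The same barriers give a nonlinear counterpart of Furstenberg's theorem \cite{Fu} on harmonic functions. A point at infinity is \emph{regular} if it lies in an open chamber.

\begin{theorem}\label{main3}
For every $\chi\in C(\cF)$ there is a unique bounded solution $v\in C^\infty(N)$ of
\begin{equation}\label{mse}
\diver\frac{\nabla v}{\sqrt{1+|\nabla v|^2}}=0
\end{equation}
such that $v(x)\to\chi(c)$ whenever $x$ tends to a regular point of a chamber $c$.
\end{theorem}

The proofs rest on the following observation. Far from the walls, the mean curvature of a slowly varying hypersurface with unit normal $\nu$ is close to $\langle\varrho,\nu\rangle$. A translated Weyl chamber is convex inside its flat. Nevertheless its face parallel to the wall $\alpha$ sweeps out a hypersurface of $N$ that is mean \emph{concave}, with mean curvature close to $\kappa_\alpha$. This yields barriers where no convex ones exist.

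Several ingredients are borrowed. The exhaustion scheme follows \cite{An,La1,CHR}. Barriers formed from an angular function and a decaying radial function go back to Anderson and Schoen \cite{AS}; see also \cite{HV}. The limit taken in Lemma~\ref{eik} is the usual stability argument for viscosity solutions \cite{CIL}.

The paper is organized as follows. Section~\ref{s2} introduces the variational problem and the maximum principle. The barriers are constructed in Section~\ref{s3}. Theorems~\ref{main1}, \ref{main2}, and \ref{main3} are proved in Sections~\ref{s4}, \ref{s5}, and \ref{s6}, respectively.

\section{Prescribed mean curvature and the maximum principle}\label{s2}
For a set $Q$ of locally finite perimeter and a bounded open set $B$, put
\[
\cJ_H(Q;B)=\Per(Q;B)+\int_{Q\cap B}H\,dm .
\]
We call $Q$ \emph{$H$-minimizing} in an open set $N'$ if $\cJ_H(Q;B)\le\cJ_H(\widetilde Q;B)$ whenever $Q\triangle\widetilde Q\Subset B\Subset N'$. Its complement is then $(-H)$-minimizing.

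We use two standard facts; see \cite{Mas} and \cite[Part III]{Mag}. They are local and hold in Riemannian manifolds. First, a sequence of sets that are $H$-minimizing in balls $B(o,R_j)$, $R_j\to\infty$, has a subsequence converging in $L^1_{\rm loc}$ to an $H$-minimizing set in $N$. Second, after a change on a null set, an $H$-minimizing set $Q$ is open and has the same boundary $M$ as $Q'=N\setminus\overline Q$. Outside a closed set of dimension at most $n-8$, $M$ is a $C^1$ hypersurface, which is smooth if $H$ is.

Where $\nabla u\neq0$ we write $\nu=\nabla u/|\nabla u|$ and
\[
\cM u=\diver\nu=\frac{\Delta u-\nabla^2u(\nu,\nu)}{|\nabla u|}.
\]

\begin{lemma}\label{comp}
Let $\Omega\subset B$ be open. Let $u$ be smooth in a neighborhood of $\overline\Omega\cap B$, with $\nabla u\ne0$ and $\Omega=\{u<t\}$ there. Suppose that $\cM u<-H$ in $\Omega$. If $A=\Omega\setminus Q$ has positive measure and $A\Subset B$, then $\cJ_H(Q\cup A;B)<\cJ_H(Q;B)$.
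\end{lemma}
\begin{proof}
By \cite[Theorem 16.3]{Mag}, the reduced boundary of $A$ consists, up to a null set, of three parts. The first, $S_1$, is the part of $\partial\Omega$ where $Q$ has density zero. The second, $S_2$, is the part of $\partial\Omega\cap\partial^*Q$ where the outer normals are opposite. The third is $S_3=\Omega\cap\partial^*Q$. On $S_1\cup S_2$ the outer normal of $A$ is $\nu$. The same theorem and the divergence theorem give
\[
\Per(Q\cup A;B)-\Per(Q;B)=\cH^{n-1}(S_1)-\cH^{n-1}(S_2)-\cH^{n-1}(S_3)\le\int_A\cM u\,dm .
\]
It remains to add $\int_AH\,dm$.
\end{proof}

\begin{definition}\label{weak}
Let $Q,Q'$ be disjoint open sets with $M=N\setminus(Q\cup Q')=\partial Q=\partial Q'$. We say that $M$ has \emph{mean curvature $H$ towards $Q'$} if, for every $u$ that is smooth near a point $x$ with $\nabla u(x)\ne0$,
\begin{align}
u|\overline Q\text{ has a local minimum at }x\ &\Longrightarrow\ \cM u(x)\ge H(x),\label{mp1}\\
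u|\overline{Q'}\text{ has a local minimum at }x\ &\Longrightarrow\ \cM u(x)\ge -H(x).\label{mp2}
\end{align}
A \emph{solution} is such an $M$ satisfying \eqref{asy}.
\end{definition}

For a $C^2$ hypersurface this is the classical notion. The problem is unchanged if we interchange $(Q,U,H)$ and $(Q',U',-H)$.

\begin{lemma}\label{minweak}
The boundary of an $H$-minimizing set satisfies \eqref{mp1} and \eqref{mp2}.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove \eqref{mp2}. Suppose that it fails at $x$, with $u(x)=0$. On a small ball $B$ around $x$, the function $\tilde u=u+d(x,\cdot)^4$ has $\nabla\tilde u\ne0$ and $\cM\tilde u<-H$. For small $t>0$, the set $\{\tilde u<t\}\setminus Q$ lies in $\{d(x,\cdot)^4<t\}\Subset B$ and contains a nonempty open subset of $Q'$. This contradicts Lemma~\ref{comp}.
\end{proof}

\section{Barriers in symmetric spaces}\label{s3}
We first recall the structure theory that we need; see \cite{Eb,He,Kn}. Write $N=G/K$, where $G$ is the product of the identity component of the isometry group of the non-Euclidean factor and the translation group of the Euclidean factor. The group $K$ is the stabilizer of a point $o$. Let $\fa\subset T_oN$ be tangent to a maximal flat, let $\fa^+$ be the open positive chamber, and let $W$ be the Weyl group. We write $\gamma(a)=\langle\gamma,a\rangle$. If $Z$ is the centralizer of $\fa$ in $K$ and $P$ is the minimal parabolic subgroup, then $\cF=K/Z=G/P$. Its base point is denoted by $c_0$.

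For $c=kZ$ and $a\in\overline{\fa^+}$, put $[c,a]=k\exp(a)o$. Every point of $N$ has this form. For $a\ne0$, let $[c,a]_\infty$ be the endpoint of the ray $t\mapsto[c,ta]$. Then $g[c,a]_\infty=[gc,a]_\infty$ for $g\in G$. The closed chamber $\bar c$ consists of all points $[c,a]_\infty$, and the open chamber consists of those with $a\in\fa^+$.

For $\Theta\subset\Pi$, let $P_\Theta\supset P$ be the corresponding parabolic subgroup. Put $K_\Theta=K\cap P_\Theta$ and $\cF_\Theta=G/P_\Theta=K/K_\Theta$. Let $\Sigma_\Theta$ be the set of positive roots in the span of $\Theta$, and let $W_\Theta$ be the group generated by the reflections in $\Theta$. The fibers of $\pi_\Theta\colon\cF\to\cF_\Theta$ are called \emph{$\Theta$-residues}. They are connected. A union of $\Theta$-residues is called \emph{$\Theta$-saturated}. The chambers containing $[c,a]_\infty$ form the $\Pi_a$-residue of $c$, where $\Pi_a=\{\alpha\in\Pi\colon\alpha(a)=0\}$.

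For $x=go$, let $\omega_x=g_*\omega_o$, where $\omega_o$ is the $K$-invariant probability measure on $\cF$. Its density with respect to $\omega_o$ is smooth in $x$. The map $Y\mapsto\exp(Y)c_0$ identifies $\bigoplus_{\gamma\in\Sigma^+}\fg_{-\gamma}$ with an open set $\cO\subset\cF$ of full measure. In these coordinates $\exp(a)$ multiplies $\fg_{-\gamma}$ by $e^{-\gamma(a)}$, and $\bigoplus_{\gamma\in\Sigma_\Theta}\fg_{-\gamma}$ is the part of the $\Theta$-residue of $c_0$ in $\cO$. This gives the following contraction property.
\begin{itemize}
\item[(C)] Let $\cK\subset\cO$ be compact. Suppose that $k_j\to k$ in $K$, $a_j\in\overline{\fa^+}$, and $\beta(a_j)\to\infty$ for all $\beta\in\Pi\setminus\Theta$. Then $k_j\exp(a_j)\cK$ eventually lies in any given neighborhood of the $\Theta$-residue of $kc_0$.
\end{itemize}

Next we record some formulas in the polar coordinates $\cF\times\fa^+$. List the positive roots with multiplicity as $\gamma_1,\gamma_2,\dots$, so that $\sum\gamma_i=\varrho$. Put $\sigma_i=1/\sinh\gamma_i(a)$. There are left-invariant vector fields $Y_i\in\fg_{\gamma_i}+\fg_{-\gamma_i}$ on $K$ such that the vectors $\sigma_iY_i$ project to an orthonormal frame of each $K$-orbit. The orbits are orthogonal to $\fa$. Let $u([c,a])=f(a)+\phi(c)$, regard $\phi$ as a function on $K$, and let $D$ denote differentiation in $\fa$. Then
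\begin{gather}
|\nabla u|^2=|Df|^2+q,\qquad q=\sum_i\sigma_i^2(Y_i\phi)^2,\label{grad}\\
\Delta u=\tr D^2f+\sum_i\gamma_i(Df)\coth\gamma_i(a)+\sum_i\sigma_i^2Y_i^2\phi .\label{lap}
\end{gather}
Differentiating \eqref{grad} along $\nabla u$ gives
\begin{multline*}
\nabla^2u(\nabla u,\nabla u)=D^2f(Df,Df)-\sum_i\gamma_i(Df)\coth\gamma_i(a)\,\sigma_i^2(Y_i\phi)^2\\
+\sum_{i,j}\sigma_i^2\sigma_j^2(Y_i\phi)(Y_j\phi)(Y_iY_j\phi).
\end{multline*}
Let $I$ be the set of indices with $Y_i\phi\not\equiv0$. If $\sigma_i\le1$ for $i\in I$, it follows that
\begin{equation}\label{hess}
|\nabla^2u(\nu,\nu)|\le|D^2f|+\frac{Cq}{|\nabla u|^2}\Big(|Df|+\max_{i,j\in I}\sigma_i\sigma_j|Y_iY_j\phi|\Big),
\end{equation}
where $C$ depends only on $N$. If $\phi$ comes from $\cF_\Theta$, then $Y_i\phi\equiv0$ for $\gamma_i\in\Sigma_\Theta$. We shall also use
\begin{equation}\label{coth}
0\le\coth t-1\le\min\{t^{-1},\sinh^{-2}t\},\qquad t>0.
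\end{equation}

We now construct the barrier function. Fix $\Theta\subsetneq\Pi$, put $\kappa_\Theta=\min_{\beta\notin\Theta}\kappa_\beta$, and let $0<h<\kappa_\Theta$. Choose $\delta\in\,]0,1[$ so small that
\[
h_1:=\frac{\kappa_\Theta-\delta|\varrho|}{1+\delta}>h .
\]
Let $\mathcal E$ be the set of unit vectors $w\beta/|\beta|$ with $w\in W_\Theta$ and $\beta\in\Pi\setminus\Theta$. Since $w\beta-\beta$ is a nonnegative combination of $\Theta$, we have $\langle\varrho,e\rangle\ge\kappa_\Theta$ for $e\in\mathcal E$. Define
\[
\lambda_e(a)=\langle e,a\rangle-\delta|a|,\qquad F(a)=\sum_{e\in\mathcal E}\frac1{\lambda_e(a)}
\]
on the open convex cone $\Gamma=\{\lambda_e>0\text{ for all }e\}$, which contains $\varrho$. The function $F$ is smooth, convex, and $W_\Theta$-invariant. Its sublevel sets $\{F\le t\}$ are closed in $\fa$. Fix a smooth function $\phi\ge0$ on $\cF_\Theta$ that vanishes only at $\pi_\Theta c_0$, and set
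\begin{equation}\label{defu}
u([c,a])=F(a)+\phi(\pi_\Theta c),\qquad a\in\Gamma\cap\overline{\fa^+}.
\end{equation}

This is a smooth function on an open subset of $N$, even across the walls in $\Theta$. Indeed, near each $a\in\Gamma\cap\overline{\fa^+}$, a smooth $W_\Theta$-invariant function agrees with a smooth $W$-invariant one. By Dadok's theorem \cite{Da}, the latter extends to a smooth $K$-invariant function on $T_oN$. This applies to $F$. It also applies to $\langle a_\Theta,\cdot\rangle$, where $a_\Theta\in\overline{\fa^+}$ and $\Pi_{a_\Theta}=\Theta$. The gradient of that extension is the map $\Ad(k)a\mapsto\Ad(k)a_\Theta\in\Ad(K)a_\Theta\cong\cF_\Theta$, so $[c,a]\mapsto\pi_\Theta c$ is smooth too.

\begin{lemma}\label{est}
There are positive constants $C,b,\eta_0$ such that, wherever $F\le\eta_0$,
\begin{gather}
C^{-1}F^2\le|DF|\le CF^2,\quad|D^2F|\le CF^3,\quad\sigma_i\le Ce^{-b/F}\ \text{ if }\gamma_i\notin\Sigma_\Theta,\label{Fest}\\
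\nabla u\neq0,\qquad\Delta u+|\nabla^2u(\nu,\nu)|\le-h|\nabla u|.\label{super}
\end{gather}
\end{lemma}
\begin{proof}
Put $S=\sum\lambda_e^{-2}$, which is comparable to $F^2$. From $-DF=\sum\lambda_e^{-2}(e-\delta a/|a|)$ we obtain
\[
|DF|\le(1+\delta)S,\qquad-\langle\varrho,DF\rangle\ge(\kappa_\Theta-\delta|\varrho|)S\ge h_1|DF| .
\]
This gives the first estimate in \eqref{Fest}. The second follows from $|a|\ge\lambda_e\ge1/F$. Let $b$ be the least length of a simple root. If $\gamma\notin\Sigma_\Theta$, then $\gamma(a)\ge\min_{\beta\notin\Theta}\beta(a)\ge b/F$, and the third estimate follows.

By continuity it suffices to prove \eqref{super} for $a\in\fa^+$. We claim that
\[
|\gamma(DF)|\,(\coth\gamma(a)-1)\le CF^3\qquad\text{for all }\gamma\in\Sigma^+ .
\]
For $\gamma\notin\Sigma_\Theta$ this follows from \eqref{coth} and $\gamma(a)\ge b/F$. For $\gamma\in\Sigma_\Theta$, consider the segment from $a$ to its reflection in the wall $\gamma$. On it $F\le F(a)$ by convexity, and $\gamma(DF)$ vanishes at the midpoint by symmetry. Hence $|\gamma(DF(a))|\le CF(a)^3\gamma(a)$, and \eqref{coth} applies again.

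The terms involving $\phi$ are exponentially small in $1/F$. Thus \eqref{grad}--\eqref{hess} give
\begin{gather*}
\Delta u\le-h_1|DF|+CF^3,\qquad|\nabla^2u(\nu,\nu)|\le CF^3,\\
|DF|\le|\nabla u|\le|DF|+CF^3 .
\end{gather*}
Since $h_1>h$ and $|DF|\ge F^2/C$, the inequality \eqref{super} holds when $F$ is small.
\end{proof}

For $\cK\subset\cF$, we write $\widehat\cK=\pi_\Theta^{-1}(\pi_\Theta\cK)$.

\begin{proposition}\label{barrier}
Let $\Theta\subsetneq\Pi$, $0<h<\kappa_\Theta$, and $0<\eps<1$. There exist an open set $\Omega\ni o$, a positive smooth function $u$ in a neighborhood of $\overline\Omega$, and a compact set $\cK\subset\cO$ with the following properties.
\begin{enumerate}
\item[(i)] $\Omega=\{u<1\}$ and $u(o)<\eps$.
\item[(ii)] The inequality \eqref{super} holds on $\overline\Omega$. In particular, $\cM u\le-h$ there.
\item[(iii)] Each point of $\pinf\Omega$ is $[c,a]_\infty$ with $c\in\widehat\cK$ and $\Pi_a\subset\Theta$. In particular, all chambers containing it belong to $\widehat\cK$.
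\item[(iv)] $\omega_x(\widehat\cK)>1-\eps$ for all $x\in\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cK_1\subset\cO$ be a compact neighborhood of $c_0$. Take $u$ from \eqref{defu}, and put $\Omega_\eta=\{u<\eta\}$ for $\eta\le\eta_0$. As $\eta\to0$, we have $\pi_\Theta c\to\pi_\Theta c_0$ and $\beta(a)\to\infty$ for $\beta\notin\Theta$, uniformly for $[c,a]\in\Omega_\eta$. Moreover $\beta(a)\ge\delta|\beta||a|$ there. Hence $\Omega_\eta$ and $\cK_1$ satisfy (ii) and (iii) for small $\eta$.

Choose a compact set $\cK_2\subset\cO$ with $\omega_o(\cK_2)>1-\eps$. By (C), if $\eta$ is small, then $k\exp(a)\cK_2\subset\widehat{\cK_1}$ whenever $[kZ,a]\in\Omega_\eta$. This gives (iv).

Finally, $u([c_0,T\varrho])=F(\varrho)/T<\eps\eta$ for large $T$. We move $\Omega_\eta$, $u/\eta$, and $\cK_1$ by $\exp(-T\varrho)$. This gives (i) and preserves the other properties.
\end{proof}

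\section{Asymptotic $H$-Plateau problem}\label{s4}
In this section $L$ is a union of closed chambers. A regular point lies in only one chamber, and open chambers are connected. Hence each open chamber lies in one of $U$, $U'$, $L$. This gives a partition
\[
\cF=\cU\cup\cU'\cup\cL,
\]
in which $\cU$ and $\cU'$ are open, nonempty, and have common boundary $\cL$. Furthermore,
\begin{equation}\label{char}
\xi\in U\iff\text{all chambers containing $\xi$ belong to }\cU,
\end{equation}
and likewise for $U'$. Conversely, since residues are connected, every such partition of $\cF$ defines boundary data through \eqref{char}.

By definition, $\alpha\in\Theta_L$ means that $\cL$ is $\{\alpha\}$-saturated. In that case so are $\cU$ and $\cU'$, again by connectedness. The groups $P_{\{\alpha\}}$, $\alpha\in\Theta_L$, together with $P$, generate $P_{\Theta_L}$. Therefore $\cU$ and $\cU'$ are $\Theta_L$-saturated, and $\Theta_L\ne\Pi$. On the other hand,
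\begin{equation}\label{meets}
\text{if $\alpha\notin\Theta_L$, some $\{\alpha\}$-residue meets both $\cU$ and $\cU'$.}
\end{equation}
Otherwise the saturation of $\cU$ would be an open set missing $\cU'$, hence missing $\overline{\cU'}=\cF\setminus\cU$. Then $\cU$ would be saturated, and similarly $\cU'$ and $\cL$.

Let $\sup|H|<h<\kappa(L)$. We apply Proposition~\ref{barrier} with $\Theta=\Theta_L$ and $\eps=1/3$, and define
\[
E=\bigcup\{g\Omega\colon g\in G,\ g\cK\subset\cU\},\qquad E'=\bigcup\{g\Omega\colon g\in G,\ g\cK\subset\cU'\}.
\]
These open sets will trap the solution between them.

\begin{lemma}\label{trap}
We have $\pinf(N\setminus E)\cap U=\emptyset$ and $\pinf(N\setminus E')\cap U'=\emptyset$. Moreover, there is an open set $Q_0$ with smooth boundary such that $E\subset Q_0\subset N\setminus E'$.
\end{lemma}
\begin{proof}
Let $x_j=k_j\exp(a_j)o\to\xi\in U$, with $a_j\in\overline{\fa^+}$. After passing to a subsequence, $k_j\to k$ and $a_j/|a_j|\to a$, so $\xi=[kc_0,a]_\infty$. By \eqref{char}, the $\Pi_a$-residue of $kc_0$ lies in $\cU$. Property (C) shows that $k_j\exp(a_j)\cK\subset\cU$ for large $j$. Since $o\in\Omega$, we get $x_j\in E$. The same argument applies to $E'$.

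The function $w(x)=\omega_x(\cU)$ is smooth. As $\cU$ and $\cU'$ are saturated, (iv) gives $w>2/3$ on $E$ and $w<1/3$ on $E'$. Take $Q_0=\{w>t\}$ for a regular value $t\in\,]1/3,2/3[$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Write $B_R=B(o,R)$. Let $Q_R$ minimize $\cJ_H(\cdot\,;B_{R+1})$ among the sets that agree with $Q_0$ outside $B_R$. It exists by compactness and lower semicontinuity.

Suppose that $g\cK\subset\cU$. Since $g\Omega\subset Q_0$, the set $g\Omega\setminus Q_R$ lies in $B_R$, and $Q_R\cup g\Omega$ is a competitor. On $g\Omega$ we have $\cM(u\circ g^{-1})\le-h<-H$. By Lemma~\ref{comp}, $g\Omega\setminus Q_R$ is a null set. Countably many such sets $g\Omega$ cover $E$, so $E\subset Q_R$ up to a null set. In the same way, $E'\cap Q_R$ is a null set.

Along a sequence $R\to\infty$, the sets $Q_R$ converge in $L^1_{\rm loc}$ to an $H$-minimizing set $Q$, normalized as in Section~\ref{s2}. Since $E$ and $E'$ are open, $E\subset Q$ and $E'\subset Q'$. Lemma~\ref{trap} gives \eqref{asy}, and Lemma~\ref{minweak} shows that $\partial Q$ is a solution.
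\end{proof}

\section{Nonsolvability}\label{s5}
We begin with the sharpness of the bound $\kappa(L)$.

\begin{proof}[Proof of Theorem~\ref{main2}(a)]
Suppose that there is a solution. By symmetry we may assume that $H\ge\kappa_\alpha$ for some $\alpha\notin\Theta_L$. We shall confine part of $Q$ to a thin region near one chamber and then touch it from the side of the wall $\alpha$.

\emph{Step 1.} Let $\Omega_*,u_*,\cK$ be given by Proposition~\ref{barrier} with $\Theta=\emptyset$. We claim that
\begin{equation}\label{shadow}
g\cK\subset\cU'\ \Longrightarrow\ go\notin\overline Q .
\end{equation}
By (iii) and \eqref{char}, $\pinf(g\Omega_*)\subset U'$. Hence $\overline Q\cap g\overline{\Omega_*}$ is compact. If it contained $go$, then $u_*\circ g^{-1}$ would attain its minimum on this set at a point of $g\Omega_*$. There \eqref{mp1} would give $\cM(u_*\circ g^{-1})\ge H>0$, contrary to (ii).

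\emph{Step 2.} Let $u=F+\phi$ be the function \eqref{defu} for $\Theta=\{\alpha\}$ and $h=\kappa_\Theta/2$. If $\Pi=\{\alpha\}$, put $u=0$ instead; all terms below that involve $F$, $\phi$, or roots other than $\alpha,2\alpha$ are then absent. Let $\cV$ be an open neighborhood of $c_0$ in $\cF$, and let $T>0$. We claim that, after moving the solution by an element of $G$, we have $c_0\in\cU$ and, for some $\eta_1>0$,
\begin{equation}\label{confine}
[c,a]\in\overline Q,\quad u([c,a])\le\eta_1\ \Longrightarrow\ c\in\cV,\quad\alpha(a)>T.
\end{equation}

Write $K_\alpha=K_{\{\alpha\}}$. The $\{\alpha\}$-residue $\cR=K_\alpha c_0$ is the sphere at infinity of the rank one symmetric subspace $X_\alpha=K_\alpha\exp(\R\alpha)o$. The set $\cR\setminus\cO$ is a single point $c_\infty$, and $P$ acts transitively on $\cR\setminus\{c_0\}$. By \eqref{meets} we may therefore assume that $c_0\in\cU$ and $c_\infty\in\cU'$. Then $\cS=\cR\setminus\cU'$ is a compact subset of $\cR\cap\cO$. Moving the solution by $\exp(t\alpha)$ with $t$ large, we can make $\cS$ lie in any prescribed neighborhood of $c_0$.

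Let $\cK_\alpha\subset\cR\cap\cO$ be the coordinate projection of $\cK$ to $\fg_{-\alpha}+\fg_{-2\alpha}$. Let $\theta>0$ be the least angle at $o$, in $X_\alpha$, between $c_\infty$ and a point of $\cK_\alpha$.

Consider points $x_j=k_j\exp(a_j)o\in\overline Q$ with $u(x_j)\to0$. Write $a_j=t_j\alpha+a_j'$ with $a_j'\perp\alpha$. After passing to a subsequence, $k_j\to k\in K_\alpha$ and $t_j\to t\in[0,\infty]$. Put $y=k\exp(t\alpha)o\in X_\alpha\cup\cR$. If $t=\infty$, then (C) and \eqref{shadow} give $y=kc_0\in\cS$.

If $t<\infty$, choose $k'\in K_\alpha$ so that $g=k\exp(t\alpha)k'$ maps $c_\infty$ to $c_0$. Since $K_\alpha$ centralizes $a_j'$, the element
\[
g_j=k_j\exp(a_j)k'=k_j\exp(t_j\alpha)k'\exp(a_j')
\]
maps $o$ to $x_j$, and $g_j\cK\to g\cK_\alpha$ in the Hausdorff distance. By \eqref{shadow}, $g\cK_\alpha$ contains a point $c_1\in\cS$. The points $c_0$ and $c_1$ subtend an angle at least $\theta$ at $y$. As $X_\alpha$ has curvature at most $-|\alpha|^2$, the point $y$ lies within a distance depending only on $\theta$ and $|\alpha|$ of the geodesic from $c_0$ to $c_1$.

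In both cases $y$ is as close to $c_0$ in $X_\alpha\cup\cR$ as we wish, provided that $\cS$ is small enough. In particular, $kc_0\in\cV$ and $t|\alpha|^2>T$. Thus no sequence with $u(x_j)\to0$ can violate the conclusion of \eqref{confine} for all $j$, which proves the claim.

\emph{Step 3.} Fix $\psi_0\in C^\infty(\cF)$ with a nondegenerate maximum at $c_0$, scaled so that $Y_i^2\psi_0\le-2$ over $c_0$ for all $i$. In this step $C$ and $C_1$ depend only on $N$, $u$, and $\psi_0$. Let $\psi=\mu\psi_0$, where $\mu\ge1$ will be chosen in terms of these data only. Choose $\cV$ and $T\ge|\alpha|$ so that
\[
Y_i^2\psi\le-\mu\ \text{ and }\ |Y_i\psi|\le1\ \text{ over }\cV,\qquad\sinh^2T\ge\mu ,
\]
and normalize the solution as in Step 2.

Let $\eta\le\min(\eta_0,\eta_1)$ be small. Since $c_0\in\cU$, there is a point $x_0=[c_0,a_0]\in Q$, with $a_0$ a large multiple of $\varrho$, such that $u(x_0)\le\eta/2$. Choose $\Lambda\ge1$ with $\Lambda\eta/2>2|a_0|+2\max|\psi|$. For $0<\eps<1/2$ and $\hat\alpha=\alpha/|\alpha|$, consider
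\[
v([c,a])=\hat\alpha(a)+\eps|a|+\psi(c)+\Lambda u([c,a]).
\]
By \eqref{confine}, the closed set $\overline Q\cap\{u\le\eta\}$ consists of points with $a\in\fa^+$. The function $v$ is proper and bounded below on it, so it attains a minimum at some $x=[c,a]$. From $v(x)\le v(x_0)$ we get
\begin{equation}\label{bound}
\hat\alpha(a)+\Lambda u(x)<\Lambda\eta .
\end{equation}
In particular $u(x)<\eta$, so $x$ is a local minimum point of $v|\overline Q$.

We now estimate $\cM v$ at $x$. Put
\[
\sigma=\frac1{\sinh\alpha(a)},\qquad\tau=\max_{\gamma_i\ne\alpha,2\alpha}\sigma_i,\qquad s=\Lambda|DF(a)| .
\]
We write $o(s)$ for a quantity bounded by $s$ times a factor that tends to $0$ with $\eta$, uniformly in $\Lambda$ and $\eps$. By \eqref{Fest}, both $\Lambda\tau$ and $\Lambda|D^2F|$ are $o(s)$. We have $\mu\sigma^2\le1$, and also $\mu\tau^2\le1$ if $\eta$ is small.

Write $v=f(a)+\Phi(c)$, where $f=\hat\alpha(a)+\eps|a|+\Lambda F$ and $\Phi=\psi+\Lambda\phi$. Convexity and symmetry of $F$ give $\alpha(DF)\ge0$. Therefore
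\begin{equation}\label{lower}
|\nabla v|\ge|Df|\ge\max(1,s)-\eps\ge(1+s)/4 .
\end{equation}
By \eqref{lap}, \eqref{coth}, and \eqref{super},
\[
\Delta\hat\alpha(a)\le\kappa_\alpha+C\sigma^2+C\tau^2,\quad\Delta|a|\le C,\quad\Delta\psi\le-\mu\sigma^2,\quad\Lambda\Delta u\le-hs .
\]
The quantities in \eqref{hess} satisfy
\[
|D^2f|\le\eps+o(s),\qquad q\le C(\sigma^2+\Lambda^2\tau^2),\qquad\sigma_i\sigma_j|Y_iY_j\Phi|\le C+o(s).
\]
Together with \eqref{lower}, this gives
\[
|\nabla^2v(\nu,\nu)|\le\eps+o(s)+\frac{Cq}{1+s}\le\eps+C\sigma^2+o(s).
\]
Adding these estimates, we obtain
\[
|\nabla v|\,\cM v\le\kappa_\alpha+(C_1-\mu)\sigma^2+C\eps-hs+o(s).
\]
We take $\mu=C_1+1$, and then $\eta$ so small that the last term is at most $hs$. By \eqref{mp1} and \eqref{lower}, the left side is at least $\kappa_\alpha(1-\eps)$. Hence $\sigma^2\le C\eps$. However, \eqref{bound} bounds $\sigma$ from below independently of $\eps$. Letting $\eps\to0$ gives a contradiction.
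\end{proof}

We turn to arbitrary boundary data. For $c\in\cF$, define open cones
\[
V_c=\{a\in\fa^+\colon[c,a]_\infty\in U\},\qquad V_c'=\{a\in\fa^+\colon[c,a]_\infty\in U'\}.
\]
Let $d_c$ and $d'_c$ be the distance functions to $\fa\setminus V_c$ and $\fa\setminus V'_c$. A solution forces a first order inequality on these functions.

\begin{lemma}\label{eik}
Suppose that there is a solution for a constant $H$, and let $c\in\cF$. Then
\[
d_c(a-t\varrho)\ge d_c(a)-Ht,\qquad t\ge0,
\]
whenever the segment from $a$ to $a-t\varrho$ lies in $\{0<d_c<\dist(\cdot,\partial\fa^+)\}$. The same holds with $d'_c$ and $-H$ in place of $d_c$ and $H$.
\end{lemma}
\begin{proof}
We first show the following. If a smooth function $f$, restricted to $\fa^+\setminus V_c$, has a local minimum at $y$ and $Df(y)\ne0$, then
\begin{equation}\label{visc}
\langle\varrho,Df(y)\rangle\ge-H|Df(y)| .
\end{equation}
After adding $|\cdot-y|^2$ to $f$, we may assume that the minimum is strict on a closed ball $B\subset\fa^+$ centered at $y$, and that $Df\ne0$ on $B$. Let $\phi\ge0$ be smooth on $\cF$ and vanish only at $c$. For $j\ge1$ and large $t$, let $(c_t,a_t)$ minimize $f(a')+j\phi(c')$ on the compact set
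\[
\{(c',a')\in\cF\times B\colon[c',ta']\in\overline{Q'}\}.
\]
The point $[c,y]_\infty$ lies in the closure of $U'$, and every ray towards a point of $U'$ eventually stays in $Q'$. Hence these sets are nonempty for large $t$, and the upper limit of the minimum values as $t\to\infty$ is at most $f(y)$. By \eqref{asy}, every limit point $(c',a')$ of $(c_t,a_t)$ thus satisfies
\[
[c',a']_\infty\notin U,\qquad f(a')+j\phi(c')\le f(y).
\]
As $j\to\infty$, such points converge to $(c,y)$.

Fix a large $j$. For large $t$ the point $a_t$ is interior to $B$. So the function
\[
u_t([c',a'])=tf(a'/t)+tj\phi(c'),
\]
restricted to $\overline{Q'}$, has a local minimum at $[c_t,ta_t]$. At this point all $\sigma_i$ are exponentially small in $t$, and the second derivatives in $\fa$ are $O(1/t)$. By \eqref{mp2} and \eqref{grad}--\eqref{hess},
\[
-H\le\cM u_t=\frac{\langle\varrho,Df(a_t)\rangle}{|Df(a_t)|}+O(1/t).
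\]
Letting $t\to\infty$ and then $j\to\infty$ proves \eqref{visc}.

Now let $a$ be a point of differentiability of $d_c$ in the open set of the statement. Its nearest point $y$ in $\fa\setminus V_c$ belongs to $\fa^+$. Applying \eqref{visc} to $f=|\cdot-a|$ gives $\langle\varrho,Dd_c(a)\rangle\le H$. This holds almost everywhere, and $d_c$ is Lipschitz, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(b)]
Consider the closed sets
\[
\cA=\{c\colon\bar c\subset U\cup L\},\qquad\cA'=\{c\colon\bar c\subset U'\cup L\}.
\]
We first show that if $\cA\cup\cA'$ is dense in $\cF$, then $L$ is a union of closed chambers. In that case $\cA\cup\cA'=\cF$. Let $\xi\in L$. It is a limit of points of $U$, whose chambers are not in $\cA'$ and hence are in $\cA$. So some chamber of $\cA$ contains $\xi$, and likewise some chamber of $\cA'$ does. The chambers containing $\xi$ form a connected set, so one of them lies in $\cA\cap\cA'$. That chamber is contained in $L$.

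Suppose now that there are solutions for two constants $H_1<H_2$. By symmetry we may assume that $H_2>0$. For each ball $B$ in a countable base of $\fa^+$, the set $\mathcal Y_B=\{c\colon B\cap V'_c\ne\emptyset\}$ is open. If $B\not\subset V_c$, then $c\in\overline{\mathcal Y_B}$, because $U'$ is dense in $\pinf N\setminus U$. By Baire's theorem, the chambers lying outside every $\partial\mathcal Y_B$ are dense. For each of them,
\begin{equation}\label{generic}
\fa^+\setminus V_c\subset\overline{V'_c}.
\end{equation}

Take such a chamber $c$, and suppose that $\emptyset\ne V_c\ne\fa^+$. Choose $x\in V_c$ with $r=d_c(x)<\dist(x,\partial\fa^+)$, and let $y\in\fa^+$ be a nearest point of $\fa\setminus V_c$. For small $t>0$, Lemma~\ref{eik} for $H_1$ gives
\[
d_c(x-t\varrho)\ge r-H_1t>0.
\]
By \eqref{generic}, $y$ is a limit of points $y_j\in V'_c$, while $y\notin V'_c$. We apply Lemma~\ref{eik} for $H_2$ to $d'_c$ along $y_j-t\varrho$. Since $H_2>0$, the function increases and so stays positive. It also stays below the distance to the walls for a time independent of $j$, because $d'_c\le|\cdot-y|$. In the limit,
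\[
d'_c(y-t\varrho)\ge H_2t>0 .
\]
We have found a ball in $V_c$ and a ball in $V'_c$ whose centers are at distance $r$ and whose radii add up to $r+(H_2-H_1)t>r$. This is impossible, as $V_c\cap V'_c=\emptyset$. Hence $V_c=\fa^+$ or $V_c=\emptyset$, and $c\in\cA\cup\cA'$. So $L$ is a union of closed chambers.

Finally, suppose that there is a solution for $H=0$. If $\varrho\in V_c$ and $a\in\fa^+$, then $a+t\varrho\in V_c$ for large $t$. The whole ray stays at distance at least $\dist(a,\partial\fa^+)$ from the walls. By Lemma~\ref{eik}, $d_c$ cannot decrease to zero as we return along the ray to $a$. Thus $V_c=\fa^+$ and $c\in\cA$. Similarly, $\varrho\in V'_c$ implies $c\in\cA'$. Consequently, if $\{c\colon[c,\varrho]_\infty\in L\}$ has empty interior, then $\cA\cup\cA'$ is dense and $L$ is a union of closed chambers.
\end{proof}

\section{Asymptotic Dirichlet problem}\label{s6}
We use two standard facts about \eqref{mse}; see \cite{Sp,RT}. The Dirichlet problem with smooth data is solvable in geodesic balls of $N$. Uniformly bounded families of solutions are locally precompact in $C^2$.

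\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\Omega,u,\cK$ be given by Proposition~\ref{barrier} with $\Theta=\emptyset$ and a small $\eps$. For $m>0$, the left side of \eqref{mse} evaluated at $mu$ is a positive multiple of $\Delta u-t\nabla^2u(\nu,\nu)$ for some $t\in[0,1]$. By \eqref{super}, $mu$ is a strict supersolution in $\Omega$, and $-mu$ is a strict subsolution.

Choose $m>0$ with $|\chi|\le m/2$. Put $w(x)=\int\chi\,d\omega_x$, and let $v_R$ solve \eqref{mse} in $B_R$ with boundary values $w$. Then $|v_R|\le m/2$. By (iv), $w\le\max_{g\cK}\chi+m\eps$ on $g\Omega$. Therefore
\[
v_R\le\max_{g\cK}\chi+m\eps+m\,u\circ g^{-1}
\]
on the boundary of $g\Omega\cap B_R$, and hence inside. The analogous lower bound holds too. A subsequence of the $v_R$ converges to an entire solution $v$, which satisfies
\begin{equation}\label{osc}
\min_{g\cK}\chi-2m\eps\le v(go)\le\max_{g\cK}\chi+2m\eps,\qquad g\in G.
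\end{equation}
Here $\eps$ is arbitrary and $\cK$ depends on $\eps$. If $k_j\exp(a_j)o$ tends to a regular point of $c$, then $k_j\exp(a_j)\cK$ shrinks to $c$ by (C). So $v$ has the required boundary values.

Conversely, every bounded solution $v$ with these boundary values satisfies \eqref{osc}, once $m\ge2\sup|v|$. Indeed, by (iii), $\pinf(g\Omega)$ consists of regular points of chambers in $g\cK$, so the same comparison applies on all of $g\Omega$.

Let $v_1,v_2$ be two such solutions, and suppose that $\ell=\sup(v_1-v_2)>0$. Choose $g_j=k_j\exp(a_j)$, $a_j\in\overline{\fa^+}$, with $(v_1-v_2)(g_jo)\to\ell$. Along a subsequence, $v_1\circ g_j$ and $v_2\circ g_j$ converge to entire solutions whose difference attains its maximum $\ell$ at $o$. By the strong maximum principle, this difference is identically $\ell$.

Now fix $\eps<\ell/(16m)$. By (C), there is $T$ such that $\chi$ oscillates by less than $\ell/4$ on $g_j\exp(T\varrho)\cK$ for every $j$. Then \eqref{osc} gives
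\[
(v_1-v_2)\big(g_j\exp(T\varrho)o\big)<\ell/2\qquad\text{for all }j.
\]
This contradicts the convergence to $\ell$ at the point $\exp(T\varrho)o$. Hence $v_1\le v_2$, and by symmetry $v_1=v_2$.
\end{proof}

\end{document}
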